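\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\M}{{\mathfrak M}_\beta}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1} }
\newcommand{\pf}{\par\medskip\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\title{\bf Functions of the Quantum Poisson Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We give a simpler proof of L.L.Vaksman's theorem that the real powers of the
Poisson kernel of $U_q\mathfrak{su}(n,1)$, and the quantum Radon kernels into
which they decompose, exist and are intertwining. A quotient of two
$q$-exponentials conjugates the Poisson kernel to a diagonal matrix. This
yields one formula for all its functions of polynomial growth, and Lagrange
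interpolation shows that they are intertwining.

\section{Introduction}

Let $P$ be an invariant function on a product of two $G$-spaces. Every function
of $P$ is again invariant, and so is the kernel of an intertwining operator.
For the hyperboloid and the cone of $SU(n,1)$, the powers of
$P=|(z,\zeta)|^2$ give the Poisson transforms, and the distributions
$\delta(P-c)$ give the Radon transform. After quantization $P$ belongs to a
noncommutative algebra, and only its polynomials have an evident meaning.

L.L.Vaksman \cite{V} introduced a space $\K$ of generalized kernels on the
product of the quantum hyperboloid and the quantum cone. It depends on
$n\ge1$, $0<q<1$ and $0\le\beta<1$. His main result (Sections 4 and 5 of
\cite{V}, in particular Propositions 4.9 and 5.4) is that the sequence $P^m$
extends to a family of intertwining kernels $P^\lambda\in\K$,
$\lambda\in{\mathbf R}$, and that
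\begin{equation}\label{radon}
P^\lambda=\sum_{j\in\Z}q^{2(j+\beta)\lambda}R_j ,
\end{equation}
where the Radon kernels $R_j\in\K$ are intertwining too. His proof expands two
$q$-trinomials and brings the fourfold sum to normal order. This produces a
family of basic hypergeometric series with six indices, each of which must be
continued analytically. A second argument, by Laurent expansion and contour
integration, treats the $R_j$.

D.Shklyarov, S.Sinel'shchikov and L.Vaksman \cite{SSV} later wrote the powers
as products of two $q$-binomial series. They work with $n=1$ and with another
completion, that of the quantum disc, in which the coefficients are Laurent
polynomials in $q^{2\lambda}$. Continuation in $q^{2\lambda}$ is also used for
the quantum matrix ball \cite{SSV2}. We know no other proof of the full result
of \cite{V}.

Our aim is to obtain all these kernels from the single formula
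\begin{equation}\label{idea}
f(P)=U^{-1}f(\xi_1)\,U,\qquad U=(B;q^2)_\infty\,(A;q^2)_\infty^{-1}.
\end{equation}
Here $\xi_1$ is the radial variable on the cone, and $A$, $B$ are explicit
shift operators. The proof, given in Section 4, consists of a conjugation, one
estimate and an interpolation. No coefficient of $P^\lambda$ is computed, and
the Radon kernels need no separate treatment. The only factor to be continued
analytically is the reciprocal of an entire function. Sections 2 and 3 set up
the objects and prove the preliminary facts, so that no proposition of
\cite{V} is assumed. Section 5 checks that our kernels are those of \cite{V}.

Several ingredients come from earlier work. S.L.Woronowicz \cite{W} used a
quotient of $q$-exponentials to conjugate a sum of $q$-commuting operators to
one of its terms. Our expression for $U^{-1}$ is a form of the pentagon
identity (L.D.Faddeev and R.M.Kashaev \cite{FK}). This form goes back to
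L.J.Rogers, and we follow the proof given by T.H.Koornwinder
\cite[Section 4]{Ko}. Factoring out the leading terms of $P$ occurs in
\cite{SSV}, and writing the action by twisted commutators is the method of
K.-D.K\"ursten and E.Wagner \cite{KW}. From \cite{V} we keep the
representations, in a rescaled basis, and the idea of testing invariance on
Taylor coefficients.

\section{Polynomial Intertwining Kernels}

Put $p=q^2$. For $\varepsilon\in\{0,1\}$ let $F_\varepsilon$ be the
$*$-algebra with generators $z_0,\dots,z_n$ and relations
\begin{equation}\label{rel}
\begin{gathered}
z_iz_j=qz_jz_i\quad(i<j),\qquad z_iz_j^*=qz_j^*z_i\quad(i\ne j),\\
z_jz_j^*=x_j-x_{j+1},\qquad z_j^*z_j=x_j-p^{-1}x_{j+1}\quad(j\ge1),\\
z_0z_0^*=\varepsilon+x_1,\qquad z_0^*z_0=\varepsilon+p^{-1}x_1,
\end{gathered}
\end{equation}
where $x_j=\sum_{k\ge j}z_kz_k^*$ and $x_{n+1}=0$. Thus $F_1$ describes the
quantum hyperboloid and $F_0$ the quantum cone (cf.\ \cite{RTF,V}). By
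\eqref{rel}, $z_ix_j=px_jz_i$ for $i<j$ and $z_ix_j=x_jz_i$ for $i\ge j$. In
particular the $x_j$ commute.

Both are module algebras over $U_q\mathfrak{su}(n,1)$. Its generators
$K_i^\pm$, $X_i^\pm$ $(1\le i\le n)$ satisfy
\[
\Delta K_i^\pm=K_i^\pm\otimes K_i^\pm,\qquad
\Delta X_i^\pm=K_i^+\otimes X_i^\pm+X_i^\pm\otimes K_i^-,
\]
and $S(K_i^\pm)=K_i^\mp$, $S(X_i^\pm)=-q^{\mp1}X_i^\pm$. The element $K_i^\pm$
multiplies $z_{i-1}$, $z_i^*$ by $q^{\pm1/2}$, multiplies $z_i$, $z_{i-1}^*$
by $q^{\mp1/2}$, and fixes the other generators. With
$\sigma_i=(-1)^{\delta_{i1}}$,
\begin{equation}\label{act}
\begin{aligned}
X_i^+z_i&=z_{i-1},&\qquad X_i^+z_{i-1}^*&=-\sigma_iq^{-1}z_i^*,\\
X_i^-z_{i-1}&=z_i,& X_i^-z_i^*&=-\sigma_iq\,z_{i-1}^*,
\end{aligned}
\end{equation}
and $X_i^\pm$ annihilates the other generators.\footnote{These conventions
correct misprints in Section 2 of \cite{V}. The order of the factors in
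$\Delta X_i^\pm$ is the one required by $S$ and by \eqref{rel}. The sign of
$X_i^-z_i^*$ is the one required by the involution. The weights $p^{-j}$ in
$K_2$ below are those used in Section 4 of \cite{V}.}

A \emph{polynomial kernel} is an element $g$ of $F_1\otimes F_0^{\rm op}$. It
is \emph{intertwining} if
\begin{equation}\label{inv}
(\eta\otimes1)g=(1\otimes S^{-1}(\eta))g
\qquad\text{for all }\eta\in U_q\mathfrak{su}(n,1).
\end{equation}
It suffices to impose this for the generators $\eta$.

Write $z_j=z_j\otimes1$, $w_j=1\otimes z_j^*$ and $w_j^*=1\otimes z_j$. (In
\cite{V}, $w_j$ is denoted by $\zeta_j^*$.) Since the second multiplication is
reversed, the $w_j$ satisfy \eqref{rel} with $\varepsilon=0$ and with
$\xi_j=\sum_{k\ge j}w_kw_k^*$ in place of $x_j$. The \emph{Poisson kernel} is
$P=K_1K_2$, where
\[
K_1=z_0w_0-Y,\quad K_2=z_0^*w_0^*-Y',\qquad
Y=\sum_{j=1}^nz_jw_j,\quad Y'=\sum_{j=1}^np^{-j}z_j^*w_j^* .
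\]
Kernels carry the antilinear anti-involution $z_j^\#=z_j^*$,
$w_j^\#=p^{n-j}w_j^*$. Since $K_1^\#=p^nK_2$, we have $P^\#=P$.

\head{Proposition 2.1.} \emph{Every polynomial in $P$ is intertwining.}

\pf The map $S^{-1}$ reverses the comultiplication, and the multiplication of
$F_0$ is reversed as well. So the operators on the two sides of \eqref{inv}
obey the same Leibniz rule, and the solutions form a unital subalgebra. It
contains $K_1$ and $K_2$. Indeed, for $\eta=K_i^\pm$ the equation holds term
by term. For $\eta=X_i^\pm$, by \eqref{act}, its two sides have the following
common value:
\[
\begin{array}{c|cc}
 & \eta=X_i^+ & \eta=X_i^-\\ \hline
g=K_1 & -z_{i-1}w_i & -\sigma_iz_iw_{i-1}\\
g=K_2 & q^{1-2i}z_i^*w_{i-1}^* & \sigma_iq^{1-2i}z_{i-1}^*w_i^*
\end{array}
\]
\eop

\section{Generalized Kernels and Matrices}

By \eqref{rel}, a polynomial kernel can be written as a finite sum
\begin{equation}\label{nf}
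g=\sum(z^*)^I(w^*)^{I'}\,
g_{IJI'J'}(x_1,\dots,x_n;\xi_1,\dots,\xi_n)\,z^Jw^{J'}
\end{equation}
with polynomial coefficients. Here $z^J=z_0^{j_0}\cdots z_n^{j_n}$, and so on;
the multi-indices $I,J\in\Z_+^{n+1}$ have disjoint supports, and so do
$I',J'$. Let
\[
\M=\{(p^{\beta+m_1},\dots,p^{\beta+m_n}):\ m_j\in\Z,\ m_1<\dots<m_n\}.
\]
The space $\K={\mathcal K}(H_+^{2n+1},C^{2n+1})_{q,\beta}$ of \cite{V}
consists of all formal series \eqref{nf} whose coefficients are functions on
$\M\times\M$, with the topology of pointwise convergence. Polynomial kernels
are dense in it. The action, the involution and multiplication by polynomial
kernels are defined on $\K$ by continuity, and \eqref{inv} defines its
intertwining elements. The existence of these extensions will be visible
below.

We now turn kernels into matrices, inserting a scale $t>0$ on the hyperboloid.
Let $\Lambda$ be the set of $k=(k_0,\dots,k_n)\in\Z^{n+1}$ with
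$k_1,\dots,k_{n-1}\ge1$. Define $\mu:\Lambda\to\M$ by
$\mu_j(k)=p^{\beta+k_0+\dots+k_{j-1}}$ for $1\le j\le n$, and put
$\mu_{n+1}=0$. The map $\mu$ is onto, and $\mu(k)$ determines all coordinates
of $k$ except $k_n$. On the space with basis $v_k$, $k\in\Lambda$, set
\begin{equation}\label{rep}
\begin{aligned}
z_0v_k&=v_{k-e_0},&
z_jv_k&=t\,(\mu_j(k)-p^{-1}\mu_{j+1}(k))^{1/2}v_{k-e_j},\\
z_0^*v_k&=(\varepsilon+t^2\mu_1(k))v_{k+e_0},\quad&
z_j^*v_k&=t\,(\mu_j(k)-\mu_{j+1}(k))^{1/2}v_{k+e_j},
\end{aligned}
\end{equation}
where $j\ge1$ and the $e_j$ are the unit vectors. A coefficient vanishes
exactly when the new index leaves $\Lambda$. These operators satisfy
\eqref{rel}, with $x_jv_k=t^2\mu_j(k)v_k$.

Let the $z_j$ act by \eqref{rep} with $\varepsilon=1$. Let the $w_j$ act on a
second copy of the space by \eqref{rep} with $\varepsilon=0$ and $t=1$. This
gives a representation $\pi_t$ of $F_1\otimes F_0^{\rm op}$ in the basis
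$v_k\otimes v_{k'}$. It takes values in the algebra $\B$ of matrices having
finitely many nonzero entries in each row and each column. An arbitrary matrix
can be multiplied on either side by an element of $\B$.

Consider the entry of $\pi_t(g)$ in row $(l,l')$ and column $(k,k')$. Put
$m=\min(k,l)$, coordinatewise, and $I=l-m$, $J=k-m$. Define $m',I',J'$
likewise. Only one term of \eqref{nf} shifts the column to the row, so the
entry equals
\begin{equation}\label{entry}
\gamma(t)\,g_{IJI'J'}\bigl(t^2\mu(m);\mu(m')\bigr).
\end{equation}
Here $\gamma$ is a product of coefficients from \eqref{rep}. It is a
polynomial in $t$, positive for $t>0$, and independent of $g$, $m_n$ and
$m_n'$. We have proved the following.

\head{Proposition 3.1.} \emph{The map $\pi_1$ identifies $\K$ with the space
of all matrices that commute with the translations of $k_n$ and of $k_n'$,
equipped with entrywise convergence.}
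\medskip

By a \emph{local form} $\ell_t(M)$ we mean a finite linear combination of
entries of a matrix $M$, whose coefficients are rational functions of $t$ with
no poles on $t>0$.

\head{Proposition 3.2.} \emph{There is a family of local forms such that
$M\in\K$ is intertwining if and only if all $\ell_1(M)$ vanish, and such that
$\ell_t(\pi_t(g))=0$ for all $t>0$ and all intertwining polynomial kernels
$g$.}

\pf On the first factor, $K_i^\pm$ acts as conjugation by the diagonal matrix
$q^{\pm(k_i-k_{i-1})/2}$. Put $y=x_i^{-1}z_i^*z_{i-1}$ and
$y^*=z_{i-1}^*z_ix_i^{-1}$. We claim that
\[
X_i^+g=\frac{q^{1/2}}{p-1}\bigl(yK_i^-(g)-K_i^+(g)y\bigr),\qquad
X_i^-g=\frac{\sigma_iq^{3/2}}{p-1}\bigl(y^*K_i^-(g)-K_i^+(g)y^*\bigr).
\]
The right sides obey the Leibniz rule of $X_i^\pm$, so it is enough to check
the generators. By \eqref{rel}, $y$ commutes with $z_j$ and $z_j^*$ for
$j\ne i-1,i$, and
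\begin{align*}
yz_{i-1}&=qz_{i-1}y,& qyz_i-z_iy&=(p-1)z_{i-1},\\
yz_i^*&=qz_i^*y,& qyz_{i-1}^*-z_{i-1}^*y&=-\sigma_iq^{-1}(p-1)z_i^*.
\end{align*}
These identities and their formal adjoints give \eqref{act}. The same
calculation, with products reversed, applies to the second factor.

Hence, for a generator $\eta$, the operators $\eta\otimes1$ and
$1\otimes S^{-1}(\eta)$ act on $M=\pi_t(g)$ by finite sums
$\sum C_\nu MD_\nu$ with $C_\nu,D_\nu\in\B[t,t^{-1}]$. At $t=1$ these sums are
the continuous extensions to $\K$. The entries of their difference are the
required forms.
\eop

\section{Functions of the Poisson Kernel}

In this section a polynomial kernel stands for its matrix under $\pi_t$. The
matrix $T=z_0w_0$ is an invertible shift. Put
\[
x=x_1,\qquad \xi=\xi_1,\qquad A=YT^{-1},\qquad B=pTY'\xi^{-1}.
\]
The matrices $\xi$, $A/t$, $B/t$ and $x/t^2$ lie in $\B$ and do not depend on
$t$.

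\head{Proposition 4.1.} \emph{We have $P=(1-A)(1+x-p^{-1}B)\,\xi$ and}
\begin{equation}\label{AB}
\begin{gathered}
AB-BA=(1-p)x,\\
xA=pAx,\qquad \xi A=pA\xi,\qquad Bx=pxB,\qquad B\xi=p\xi B.
\end{gathered}
\end{equation}

\pf Since $Tz_0^*w_0^*=(1+x)\xi$, we have $K_1=(1-A)T$ and
$TK_2=(1+x-p^{-1}B)\xi$. This is the factorization. The matrices $x$, $\xi$
commute with $Y$, $Y'$, and $M\mapsto TMT^{-1}$ multiplies each of these four
by $p$. This gives the second line of \eqref{AB}, and also
$AB-BA=p(YY'-pY'Y)\xi^{-1}$. In the last bracket the terms with distinct
indices cancel, and the others telescope:
\[
YY'-pY'Y=(1-p)\sum_{j=1}^n
\bigl(p^{-j}x_j\xi_j-p^{-j-1}x_{j+1}\xi_{j+1}\bigr)=(1-p)p^{-1}x\xi .
\]
\eop

Let $E(s)=\prod_{j\ge0}(1-p^js)$, so that $E(s)=(1-s)E(ps)$. We use two
classical facts (see \cite[Section 3]{Ko}). The first is Euler's pair of power
series
\begin{equation}\label{euler}
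E(s)=\sum_{k\ge0}\frac{(-1)^kq^{k(k-1)}s^k}{(p;p)_k},\qquad
E(s)^{-1}=\sum_{k\ge0}\frac{s^k}{(p;p)_k},
\end{equation}
where $(p;p)_k=(1-p)\cdots(1-p^k)$. The second is Sch\"utzenberger's identity
of formal series: $E(u+v)=E(u)E(v)$ if $uv=pvu$.

\head{Proposition 4.2.} \emph{In the algebra $\B[[t]]$ of formal power series
put $U=E(B)E(A)^{-1}$. Then}
\[
P=U^{-1}\xi\,U,\qquad U^{-1}=E(-x)^{-1}E(B)^{-1}E(A).
\]

\pf By \eqref{AB}, $A^kB-BA^k=p^{1-k}(1-p^k)xA^{k-1}$. So by \eqref{euler},
for any scalar $c$,
\begin{equation}\label{comm}
E(cA)\,B=(B-cx)\,E(cA).
\end{equation}
Taking $c=p$ and using $\xi E(A)=E(pA)\xi$, we get
\[
P\,E(A)=(1-A)(1+x-p^{-1}B)E(pA)\,\xi=E(A)(1-p^{-1}B)\,\xi .
\]
On the other hand,
\[
\xi\,E(B)=E(p^{-1}B)\,\xi=E(B)(1-p^{-1}B)\,\xi .
\]
Thus $E(A)^{-1}PE(A)=E(B)^{-1}\xi E(B)$, which is the first formula. Taking
$c=1$ in \eqref{comm} gives $U^{-1}=E(A)E(B)^{-1}=E(B-x)^{-1}E(A)$. Finally,
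$E(B-x)=E(B)E(-x)$ because $Bx=pxB$.
\eop

The diagonal entries of $\xi$ form the set $\Gamma=\{p^{j+\beta}:j\in\Z\}$. A
function $f:\Gamma\to\C$ is called \emph{tempered} if
$|f(p^{j+\beta})|\le C^{1+|j|}$ for some $C$, that is, if it grows at most
like a power at $0$ and at $\infty$. By Proposition 4.2,
\begin{equation}\label{Phi}
\Phi_t(f):=U^{-1}f(\xi)\,U
=E(-x)^{-1}\cdot E(B)^{-1}E(A)\,f(\xi)\,E(B)E(A)^{-1}.
\end{equation}

\head{Proposition 4.3.} \emph{If $f$ is tempered, each entry of $\Phi_t(f)$ is
the Taylor series of a meromorphic function of $t\in\C$ without real poles.}

\pf This is clear for the diagonal factor $E(-x)^{-1}$. By \eqref{euler}, the
remaining product is
\begin{equation}\label{four}
\sum_{a,b,c,d\ge0}
\frac{(-1)^{b+c}\,q^{b(b-1)+c(c-1)}}{(p;p)_a(p;p)_b(p;p)_c(p;p)_d}\,
B^dA^cf(\xi)B^bA^a .
\end{equation}
We show that each entry of this series converges absolutely, uniformly for
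bounded $t\in\C$. Below, $C$ denotes constants depending on the entry, on $f$
and on the bound for $|t|$.

Let $v$ be the basis vector of the chosen column. Let $V_h$ be spanned by the
basis vectors whose coordinates $k_0$, $k_0'$ both exceed those of $v$ by
$h\in\Z$, and give it the $\ell^1$ norm. Then $AV_h\subset V_{h+1}$ and
$BV_h\subset V_{h-1}$. On $V_h$ the matrices $x$ and $\xi$ are scalars, equal
to $p^h$ times their values on $v$. By \eqref{rep}, $T$ is an isometry, and
$Y$, $Y'$ have norm at most $np^{-n}|x\xi|^{1/2}$ on $V_h$. Therefore
\[
\|B|_{V_h}\|\le C,\qquad \|A|_{V_h}\|\le Cq^{2h},\qquad
\|A^c|_{V_h}\|\le C^cq^{(h+c)^2-h^2}.
\]
The terms of \eqref{four} that contribute to a given row have a fixed value
$r$ of $a-b+c-d$. Since $(p;p)_k\ge E(p)>0$, the contribution of such a term
is at most $C^{1+a+b+c+d}q^N$ in absolute value, where
\[
N=b^2+c^2+a^2+(r+d)^2-(a-b)^2=2ab+c^2+(r+d)^2 .
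\]
Now $(a-b)^2=(r+d-c)^2\le2c^2+2(r+d)^2$, and so
$4N\ge a^2+b^2+c^2+(r+d)^2$. The series converges.
\eop

We keep the notation $\Phi_t(f)$ for the matrix of these meromorphic
functions. Like $A$, $B$, $x$ and $\xi$, it commutes with the translations of
$k_n$ and $k_n'$. By Proposition 3.1 the next definition therefore makes
sense.

\head{Definition 4.4.} For a tempered function $f$ put $f(P)=\Phi_1(f)\in\K$.
The function $f(s)=s^\lambda$, $\lambda\in\C$, gives the \emph{power}
$P^\lambda$. The indicator of the point $q^{2(j+\beta)}$ gives the
\emph{Radon kernel} $R_j=\delta(P-q^{2(j+\beta)})$.

\head{Theorem 4.5.} \emph{If $f$ is a polynomial, $f(P)$ has its usual
meaning. For every tempered $f$ the kernel $f(P)$ is intertwining, and
\[
Pf(P)=f(P)P=(sf)(P),\qquad f(P)^\#=\bar f(P),\qquad
f(P)=\sum_{j\in\Z}f(q^{2(j+\beta)})R_j .
\]
Here $sf$ is the function $s\mapsto sf(s)$, and the series converges
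absolutely in each entry.}

\pf Since $P=U^{-1}\xi U$, we have $\Phi_t(s^m)=\pi_t(P^m)$ for $m\in\Z_+$,
and $\pi_t(P)\Phi_t(f)=\Phi_t(f)\pi_t(P)=\Phi_t(sf)$. These identities hold
for Taylor series, hence for the meromorphic functions, hence at $t=1$. The
expansion in the $R_j$ results from grouping the terms of \eqref{four} by the
value of $a-b$.

Now let $\ell_t$ be a local form with $\ell_t(\pi_t(P^m))=0$ for all
$m\in\Z_+$ and $t>0$. We claim that
\begin{equation}\label{transfer}
\ell_1(f(P))=0\qquad\text{for every tempered }f.
\end{equation}
The Taylor coefficients of $U$ and $U^{-1}$ lie in $\B$. So each Laurent
coefficient at $t=0$ of the meromorphic function $\ell_t(\Phi_t(f))$ is a
fixed linear combination of \emph{finitely many} values of $f$. It vanishes
when $f$ is a polynomial. Any $f$ agrees with a polynomial at finitely many
given points, so it vanishes for every $f$. Thus $\ell_t(\Phi_t(f))$ is
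identically zero, which proves \eqref{transfer}.

By Proposition 2.1, the claim applies to the forms of Proposition 3.2. Hence
$f(P)$ is intertwining.

Finally, $\#$ conjugates each coefficient in \eqref{nf}, multiplies it by a
power of $q$, and exchanges $(I,I')$ with $(J,J')$. By \eqref{entry}, for a
kernel with real coefficients the equation $g^\#=g$ is therefore a system of
local forms in two entries each. They vanish on every $\pi_t(P^m)$. For real
$f$ the entries of $f(P)$ are real, so \eqref{transfer} gives $f(P)^\#=f(P)$.
The general case follows by antilinearity.
\eop

\section{Complex Powers and the Radon Kernels}

Applying Theorem 4.5 to powers and to indicators, we obtain the result of
\cite{V}, now also for complex exponents.

\head{Corollary 5.1.} \emph{The kernels $P^\lambda$ $(\lambda\in\C)$ and $R_j$
$(j\in\Z)$ belong to $\K$, are intertwining, and satisfy \eqref{radon}.
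Moreover $(P^\lambda)^\#=P^{\bar\lambda}$, and for $m\in\Z_+$}
\[
P^mP^\lambda=P^\lambda P^m=P^{\lambda+m},\qquad
P^mR_j=R_jP^m=q^{2(j+\beta)m}R_j .
\]

It remains to compare the definitions. In \cite{V} one starts from the
coefficients $g_{IJI'J'}$ of $P^\lambda$ for $\lambda\in\Z_+$. The functions
$\xi_1^{-\lambda}g_{IJI'J'}$ are written as power series in $x_1,\dots,x_n$
whose coefficients are Laurent polynomials in $q^{2\lambda}$. Then $\lambda$
is allowed to be any real number, and the series are summed near the origin
and continued analytically to $x_1>0$. The Radon kernels are defined as the
Laurent coefficients of $q^{-2\beta\lambda}P^\lambda$ in the variable
$u=q^{2\lambda}$.

\head{Proposition 5.2.} \emph{This procedure yields the kernels of Definition
4.4.}

\pf Fix an entry, and with it the data $\gamma,I,J,I',J',m,m'$ of
\eqref{entry}. Let $G_\lambda(t)$ be this entry of $\Phi_t(s^\lambda)$ divided
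by $\gamma(t)$. Each Laurent coefficient of $G_\lambda$ at $t=0$ is a fixed
finite combination of the numbers $s^\lambda$, $s\in\Gamma$. So it equals
$\mu_1(m')^\lambda$ times a Laurent polynomial in $q^{2\lambda}$. For
$\lambda\in\Z_+$ we have $G_\lambda(t)=g_{IJI'J'}(t^2\mu(m);\mu(m'))$.

A Laurent polynomial is determined by its values at $1,q^2,q^4,\dots$. Hence,
for every $\lambda$, the expansion of $G_\lambda$ is the series described
above, restricted to the ray $t^2\mu(m)$. By Proposition 4.3, $G_\lambda$ is
its analytic continuation along this ray, and $G_\lambda(1)$ is the
corresponding coefficient of our $P^\lambda$.

By Theorem 4.5, $q^{-2\beta\lambda}P^\lambda=\sum_ju^jR_j$ for all $u\ne0$.
So the Laurent coefficients in $u$ are our $R_j$.
\eop

\noindent\emph{Example.} Let $n=1$. Then $BA=px$, and so
$B^kA^k=p^{k(k+1)/2}x^k$. For $h\ge0$ put
\[
\phi_h(x)=\sum_{k\ge0}\frac{(-1)^kp^{k(k+h)}x^k}{(p;p)_k(p;p)_{k+h}} .
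\]
The part of $U$ that raises $k_0$ by $h$ is $A^h\phi_h(x)$, and the part of
$E(B)^{-1}E(A)$ that lowers $k_0$ by $h$ is $\phi_h(x)B^h$. Hence at
$\xi=p^{j+\beta-h}$ the coefficient of $R_j$ with $I=J=I'=J'=0$ equals
\[
\frac{p^{h(h+1)/2}\,x^h\phi_h(x)^2}{E(-x)}
=\frac{p^{h(h+1)/2}}{(-x;p)_\infty}\,J_h^{(2)}(2\sqrt x;p)^2 ,
\]
where $J_h^{(2)}$ is Jackson's second $q$-Bessel function (cf.\ \cite{GR}).

\end{document}
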